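\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Hardy--Sobolev--Maz'ya inequality]
{A short proof of the fractional Hardy--Sobolev--Maz'ya inequality for domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26D10; Secondary 46E35}

\keywords{fractional Hardy--Sobolev--Maz'ya inequality, sharp Hardy constant, one-sided Gagliardo seminorm}

\begin{abstract}
We give a short, self-contained proof of the fractional Hardy--Sobolev--Maz'ya inequality of Dyda and Frank on arbitrary open sets. The sharp Hardy inequality uses only the decrease of a function towards the boundary, and the decrease in the opposite directions controls the Sobolev norm. The proof treats all $p>1$ at once and gives an explicit constant.
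\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^N$ be open, and let $1<p<\infty$ and $0<s<1$ satisfy $ps>1$. The sharp fractional Hardy inequality of Loss and Sloane \cite{LS} reads
\begin{equation}\label{eq:hardy}
E[u]:=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy
\geq \mathcal D_{N,p,s}\int_\Omega\frac{|u(x)|^p}{m_{ps}(x)^{ps}}\,dx .
\end{equation}
It holds on $\mathring W^s_p(\Omega)$, the completion of $C_c^\infty(\Omega)$ in the norm $E^{1/p}$. The constant and the pseudodistance $m_{ps}$ are recalled in \eqref{eq:const} and \eqref{eq:m}. The purpose of this note is to show by elementary means that a Sobolev term can be added to the right side of \eqref{eq:hardy}.

\begin{thm}\label{thm:HSM}
Let $N\geq2$, $1<p<\infty$ and $0<s<1$ satisfy $1<ps<N$, and put $q=Np/(N-ps)$. For every open $\Omega\subsetneq\R^N$ and every $u\in\mathring W^s_p(\Omega)$,
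\begin{equation}\label{eq:main}
E[u]-\mathcal D_{N,p,s}\int_\Omega\frac{|u(x)|^p}{m_{ps}(x)^{ps}}\,dx
\geq\sigma_{N,p,s}\left(\int_\Omega|u(x)|^q\,dx\right)^{p/q},
\end{equation}
where, with $|B_1|$ the volume of the unit ball,
\[
\sigma_{N,p,s}=2^{1-q}\bigl(2^{(ps-1)/p}-1\bigr)^{p-1}\bigl(|B_1|/4\bigr)^{1+ps/N}.
\]
\end{thm}

Apart from the value of the constant, this result is known. It is a nonlocal version of an inequality of Maz'ya \cite{M}, and it was conjectured by Frank and Seiringer \cite{FS2}. Sloane \cite{S} settled the half-space case with $p=2$. Dyda and Frank \cite[Theorem~1.1]{DF} proved it for all open sets and $p\geq2$, and Dyda and Kijaczko \cite{DK} adapted their proof to $1<p<2$.

The proofs in \cite{DF,DK} start from a nonlinear ground state representation with a weighted remainder. The Garsia--Rodemich--Rumsey inequality and a discussion of three cases turn this remainder into an $L^\infty$ bound on an interval. The bounds in $N$ orthogonal directions are then combined by the Gagliardo--Nirenberg product argument and averaged over frames. This passage from one to $N$ dimensions comes from the work of Frank and Loss \cite{FL} on the local inequality, which was recently extended to $p<2$ in \cite{BKS}.

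We need none of these steps. For $u\geq0$, symmetry gives
\begin{equation}\label{eq:sym}
E[u]=2\int_\Omega\int_\Omega\frac{(u(x)-u(y))_+^p}{|x-y|^{N+ps}}\,dy\,dx,
\qquad a_+=\max\{a,0\}.
\end{equation}
Our main observation is that, on each line through $x$, the points $y$ lying between $x$ and the nearest boundary point already account for the whole Hardy term. Thus half of the directions at $x$ are left unused, and by Chebyshev's inequality any half of the directions is enough for the Sobolev inequality.

The tools with which we exploit this observation are not new, although we prove everything that we use. The averaging over lines and the bisection of intervals are taken from \cite{LS}, where the former is traced to Davies and the $L^p$ argument is credited to Frank and Seiringer. The convexity inequality \eqref{eq:convex} is a one-sided form of an inequality in \cite{FS1}. We apply it to a function and its dilates, as in a classical proof of Hardy's inequality \cite{HLP}. The proof of Lemma~\ref{lem:sob} follows an argument of Chaker and Silvestre \cite{CS} for the Boltzmann kernel (see also \cite{OS}), and is close to Brezis's proof of the fractional Sobolev inequality presented in \cite{P}. Seminorms built from positive parts of differences also occur in \cite{HL}.

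It remains to fix the notation. The constant in \eqref{eq:hardy}, first found for half-spaces in \cite{BD,FS2}, is
\begin{equation}\label{eq:const}
\mathcal D_{N,p,s}=2A_N\int_0^1\frac{(1-r^\beta)^p}{(1-r)^{1+ps}}\,dr,
\end{equation}
where
\[
\beta=\frac{ps-1}{p}\in(0,1),\qquad
A_N=\pi^{\frac{N-1}2}\frac{\Gamma(\frac{1+ps}2)}{\Gamma(\frac{N+ps}2)} .
\]
Since $A_1=1$, we have $\mathcal D_{N,p,s}=A_N\mathcal D_{1,p,s}$. For $x\in\Omega$ the pseudodistance is given by
\begin{equation}\label{eq:m}
\frac1{m_{ps}(x)^{ps}}=\frac1{2A_N}\int_{\Sph^{N-1}}\frac{d\omega}{d_\omega(x)^{ps}},
\qquad d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\},
\end{equation}
with $\inf\emptyset=\infty$. It is at most $\dist(x,\Omega^c)$ when $\Omega$ is convex, with equality for a half-space \cite{LS}. We write $B_R$ for the ball of radius $R$ about the origin, extend functions on $\Omega$ by zero, and set
\[
\kappa=(2^\beta-1)^{p-1}\in(0,1),\qquad \mathcal S=2^{-q}\bigl(|B_1|/4\bigr)^{1+ps/N},
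\]
so that $\sigma_{N,p,s}=2\kappa\mathcal S$. The parameters are always as in Theorem~\ref{thm:HSM}.

Section~\ref{sec:half} illustrates the idea on a half-space and contains the required Sobolev inequality, Lemma~\ref{lem:sob}. The complete proof of Theorem~\ref{thm:HSM} consists of that lemma and Section~\ref{sec:general}.

\section{The inequality on a half-space}\label{sec:half}

Let $\Omega=\{x=(x',x_N):x_N>0\}$ and $0\leq u\in C_c(\Omega)$, and let $\|\cdot\|$ be the norm of $L^p(\Omega,x_N^{-ps}dx)$. For $h\in\R^{N-1}$ and $0<r<1$ put $u_{h,r}(x)=u(x'+x_Nh,rx_N)$. Then $\|u_{h,r}\|=r^\beta\|u\|$ and $u\leq(u-u_{h,r})_++u_{h,r}$, so the triangle inequality gives
\[
\|(u-u_{h,r})_+\|\geq(1-r^\beta)\|u\| .
\]
After the substitution $y=(x'+x_Nh,rx_N)$, the part of \eqref{eq:sym} with $y_N<x_N$ becomes
\[
2\int_0^1\int_{\R^{N-1}}\frac{\|(u-u_{h,r})_+\|^p}{(|h|^2+(1-r)^2)^{(N+ps)/2}}\,dh\,dr
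\geq\mathcal D_{N,p,s}\|u\|^p ,
\]
because $\int_{\R^{N-1}}(1+|h|^2)^{-(N+ps)/2}\,dh=A_N$. This is the full Hardy term. The part with $y_N\geq x_N$ is at least $2\mathcal S\|u\|_q^p$, by the next lemma with $K(x)=\{z:z_N\geq0\}$. Hence $u$ satisfies \eqref{eq:main}.

For use in other domains we allow the set of directions to depend on $x$.

\begin{lem}\label{lem:sob}
Let $\Omega\subset\R^N$ be open. Let $K\subset\Omega\times\R^N$ be a Borel set whose sections $K(x)=\{z:(x,z)\in K\}$ satisfy $K(x)\cup(-K(x))=\R^N$ for all $x\in\Omega$. Then, for $0\leq u\in C_c(\Omega)$,
\[
\int_\Omega\int_{K(x)}\frac{(u(x)-u(x+z))_+^p}{|z|^{N+ps}}\,dz\,dx\geq\mathcal S\,\|u\|_q^p .
\]
\end{lem}

\begin{proof}
We may assume that $\|u\|_q=1$. Fix $x$ with $u(x)>0$ and define $R$ by $|B_R|/4=(2/u(x))^q$. The set $K(x)\cap B_R$ has measure at least $|B_R|/2$. By Chebyshev's inequality, the set $\{z:u(x+z)>u(x)/2\}$ has measure at most $|B_R|/4$. Therefore $u(x)-u(x+z)\geq u(x)/2$ on a subset of $K(x)\cap B_R$ of measure at least $|B_R|/4$, and the inner integral is at least
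\[
\frac{|B_R|}{4R^{N+ps}}\left(\frac{u(x)}2\right)^p
=\left(\frac{|B_1|}4\right)^{1+ps/N}\left(\frac{u(x)}2\right)^{p+qps/N}
=\mathcal S\,u(x)^q .
\]
Here we used $p+qps/N=q$. Now integrate over $x$.
\end{proof}

\section{The inequality on an arbitrary open set}\label{sec:general}

In a general open set, a ray pointing away from the nearest boundary point may leave $\Omega$, and $E[u]$ does not see the part outside. A surplus in Hardy's inequality on a bounded interval makes up for this loss. We formulate the resulting one-dimensional estimate and deduce the theorem in Subsection~\ref{sec:reduc}. The estimate is proved in Subsection~\ref{sec:key}.

\subsection{Reduction to an interval}\label{sec:reduc}

Note that in the last integral of the following lemma $y$ runs over the whole ray $(x,\infty)$.

\begin{lem}\label{lem:key}
Let $0<L\leq\infty$ and $0\leq f\in C_c((0,\infty))$, and put
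$F(x,y)=(f(x)-f(y))_+^p\,|x-y|^{-1-ps}$. Then
\[
2\int_0^L\!\!\int_0^{2L}F\,dy\,dx
\geq\mathcal D_{1,p,s}\int_0^L\frac{f(x)^p}{x^{ps}}\,dx
+2\kappa\int_0^L\!\!\int_x^\infty F\,dy\,dx .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:HSM}]
For $x\in\Omega$ and $z\in\R^N$ let
\[
\tau(x,z)=\inf\{t>0:x+tz\notin\Omega\},\quad
K(x)=\{z:\tau(x,z)\geq\tau(x,-z)\}.
\]
Since $\Omega$ is open, $\tau$ is lower semicontinuous and hence Borel. Clearly $K(x)\cup(-K(x))=\R^N$, so Lemma~\ref{lem:sob} applies to these sets.

Let first $0\leq u\in C_c(\Omega)$. Fix $\omega\in\Sph^{N-1}$ and abbreviate
\[
G(x,t)=(u(x)-u(x+t\omega))_+^p\,|t|^{-1-ps},\qquad t\in\R\setminus\{0\} .
\]
We claim that
\begin{equation}\label{eq:line}
\begin{split}
2\int_\Omega\int_{\{t:\,x+t\omega\in\Omega\}}G\,dt\,dx
&\geq\mathcal D_{1,p,s}\int_\Omega\frac{u(x)^p}{d_\omega(x)^{ps}}\,dx\\
&\quad+2\kappa\int_\Omega\int_{\{t:\,t\omega\in K(x)\}}G\,dt\,dx .
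\end{split}
\end{equation}
By Tonelli's theorem it suffices to prove this with the three $x$-integrals taken, with respect to length, over a component $I$ of $\Omega\cap\ell$, where $\ell$ is a line parallel to $\omega$. If $I=\ell$, then $d_\omega=\infty$ on $I$, and the inequality holds because $\kappa\leq1$.

Otherwise let $x_0$ be an endpoint of $I$, and write $I=\{x_0+\xi e:0<\xi<2L\}$ with $e=\pm\omega$ and $0<L\leq\infty$. At the points $x=x_0+\xi e$ with $0<\xi<L$ we have $\tau(x,-e)=\xi<\tau(x,e)$, and therefore
\[
d_\omega(x)=\xi,\qquad K(x)\cap\R\omega=\{te:t\geq0\}.
\]
Thus Lemma~\ref{lem:key}, applied to $f(\xi)=u(x_0+\xi e)$, gives the desired inequality with $x$ restricted to these points. If $L=\infty$, they fill $I$. If $L<\infty$, they fill one half of $I$, and we add the corresponding inequality for the other endpoint. This proves \eqref{eq:line}.

We integrate \eqref{eq:line} over $\Sph^{N-1}$ with respect to $\frac12d\omega$ and use polar coordinates in the form
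\[
\frac12\int_{\Sph^{N-1}}\int_\R\frac{g(t\omega)}{|t|^{1+ps}}\,dt\,d\omega
=\int_{\R^N}\frac{g(z)}{|z|^{N+ps}}\,dz,\qquad g\geq0 .
\]
In view of \eqref{eq:sym}, \eqref{eq:m} and $\mathcal D_{N,p,s}=A_N\mathcal D_{1,p,s}$, the result is
\begin{align*}
E[u]&\geq\mathcal D_{N,p,s}\int_\Omega\frac{u(x)^p}{m_{ps}(x)^{ps}}\,dx\\
&\quad+2\kappa\int_\Omega\int_{K(x)}\frac{(u(x)-u(x+z))_+^p}{|z|^{N+ps}}\,dz\,dx .
\end{align*}
The Hardy term is finite, since $d_\omega(x)\geq\dist(x,\Omega^c)$. By Lemma~\ref{lem:sob} the last term is at least $2\kappa\mathcal S\|u\|_q^p$, and we obtain \eqref{eq:main}.

For a real- or complex-valued $u\in C_c^\infty(\Omega)$ we apply this to $|u|$ and use $E[|u|]\leq E[u]$. Finally, let $(u_n)\subset C_c^\infty(\Omega)$ be a Cauchy sequence for $E^{1/p}$. By \eqref{eq:main} for $u_n-u_k$, it is also a Cauchy sequence in $L^q(\Omega)$ and in $L^p(\Omega,m_{ps}^{-ps}dx)$. Passing to an a.e.\ convergent subsequence shows that it has the same limit in all three senses. Hence \eqref{eq:main} extends to $\mathring W^s_p(\Omega)$.
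\end{proof}

\subsection{Proof of the one-dimensional inequality}\label{sec:key}

Let $a,b\geq0$ and $0<\theta<1$. Since $a\leq(1-\theta)\frac{(a-b)_+}{1-\theta}+\theta\,\frac b\theta$, convexity of the $p$-th power gives $a^p\leq(1-\theta)^{1-p}(a-b)_+^p+\theta^{1-p}b^p$, that is,
\begin{equation}\label{eq:convex}
(a-b)_+^p\geq(1-\theta)^{p-1}\bigl(a^p-\theta^{1-p}b^p\bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $0<r<1$ and let $\theta=r^\beta$, so that
\[
\int_0^L\frac{f(rx)^p}{x^{ps}}\,dx=\theta^p\int_0^{rL}\frac{f(x)^p}{x^{ps}}\,dx<\infty .
\]
Integrating \eqref{eq:convex} with $a=f(x)$ and $b=f(rx)$ against $x^{-ps}dx$, we find
\begin{align*}
\int_0^L\frac{(f(x)-f(rx))_+^p}{x^{ps}}\,dx
&\geq(1-r^\beta)^p\int_0^L\frac{f(x)^p}{x^{ps}}\,dx\\
&\quad+r^\beta(1-r^\beta)^{p-1}\int_{rL}^L\frac{f(x)^p}{x^{ps}}\,dx .
\end{align*}
If $L=\infty$, the last term is absent, both here and in \eqref{eq:surplus}. We multiply by $2(1-r)^{-1-ps}$ and integrate over $0<r<1$. For fixed $x$ we substitute $r=y/x$ on the left side, and $r=x/y$ in the last term, where $r$ ranges over $(0,x/L)$. Using \eqref{eq:const} and $ps-1=p\beta$, we get
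\begin{equation}\label{eq:surplus}
\begin{split}
2\int_0^L\!\!\int_0^xF\,dy\,dx
&\geq\mathcal D_{1,p,s}\int_0^L\frac{f(x)^p}{x^{ps}}\,dx\\
&\quad+2\int_0^L\!\!\int_L^\infty
\frac{\bigl((y/x)^\beta-1\bigr)^{p-1}f(x)^p}{(y-x)^{1+ps}}\,dy\,dx .
\end{split}
\end{equation}
(For $L=1$ the last term coincides with the potential term in \cite[Lemma~4.3]{DF}.) When $x<L$ and $y>2L$, the last integrand is at least $\kappa F(x,y)$, because $y/x>2$ and $f(x)\geq(f(x)-f(y))_+$. So the last term is at least $2\kappa\int_0^L\int_{2L}^\infty F\,dy\,dx$. Adding $2\int_0^L\int_x^{2L}F\,dy\,dx$ to both sides and using $\kappa\leq1$ completes the proof.
\end{proof}

\end{document}
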